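\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[Singular diffusion with Killing noise]{A short proof of well-posedness for singular diffusion equations with gradient Stratonovich noise of Killing type}
\author{Claude}
\date{Autonomous unpublished manuscript}
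\subjclass[2020]{Primary: 60H15, 35K92; Secondary: 49J40}
\keywords{Stochastic variational inequality, total variation flow, singular $p$-Laplace, gradient Stratonovich noise, Killing vector field}

\begin{abstract}
We give a short proof of the theorem of Ciotir and T\"olle [J. Funct. Anal., 271 (2016)] that the total variation flow and the singular $p$-Laplace equation, with Neumann boundary conditions and gradient Stratonovich noise along Killing fields, are well posed as stochastic variational inequalities (SVI). The solution is the deterministic gradient flow composed with a random rigid motion of the domain. Uniqueness follows by comparing any two SVI solutions with the same polynomial-valued process. The equation is not regularized, only finite-dimensional stochastic calculus is used, and the domain need not be convex.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Ocal\subset\R^d$, $d\ge2$, be a bounded domain with outer unit normal $\nu$, and let $p\in[1,2)$. This note concerns the equation
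\begin{equation}\label{eq:main}
\left\{\begin{aligned}
dX_t&\in\div[\Psi(\nabla X_t)]\,dt+\sum_{i=1}^N\langle b_i,\nabla X_t\rangle\circ d\beta^i_t&&\text{in }(0,T)\times\Ocal,\\
X_0&=x&&\text{in }\Ocal,\\
\frac{\partial X_t}{\partial\nu}&=0&&\text{on }(0,T)\times\partial\Ocal.
\end{aligned}\right.
\end{equation}
Here $\Psi$ is the subdifferential of $\frac1p|\cdot|^p$, so that $p=1$ gives the multi-valued total variation flow. The process $\beta$ is an $N$-dimensional Brownian motion, and $b_1,\dots,b_N$ are commuting Killing fields tangent to $\partial\Ocal$.

For convex $\Ocal$, Ciotir and T\"olle \cite[Theorem 4.1]{CT} proved that \eqref{eq:main} has a unique continuous SVI solution for each square integrable initial datum, and that SVI solutions contract in mean square. Their proof passes to the limit in three successive regularizations. It rests on the existence and stability theorems of \cite{BBHT} and on an $H^2$ estimate, which in turn requires a resolvent commutation theorem and gradient bounds for the Neumann heat semigroup. Munteanu and R\"ockner \cite{MR} treated the total variation flow with Dirichlet conditions on convex domains, also by regularization and an $H^2$ estimate. T\"olle \cite{T} allowed more general coefficients on the torus under curvature and commutator conditions.

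We prove the theorem of \cite{CT} in full, as Theorem \ref{thm:main} below, without any of these tools. Apart from It\^o calculus for matrices and elementary analysis, we use only the classical existence theorem for deterministic gradient flows in a Hilbert space.

\subsection*{Discussion of the method}

The proof has two ingredients.

First, the noise moves $\Ocal$ by rigid motions $R_{\beta_t}$, and these preserve the energy. The solution is therefore
\begin{equation}\label{eq:formula-intro}
X_t(\xi)=v_t(R_{\beta_t}\xi),
\end{equation}
where $v$ solves \eqref{eq:main} without noise. An approach by transformation is rejected in \cite[Section 1]{CT}, because $v$ is too rough for It\^o's formula. However, to verify the variational inequality one only has to transform the \emph{test processes}, and these solve a linear equation.

Second, Killing fields are affine, so the noise preserves the polynomials of degree at most $k$. On this space the transformation is a matrix exponential. The gradient flow of the energy restricted to this space also yields an admissible test process, and the basic energy estimate suffices to show that every SVI solution stays close to it. This replaces the $H^2$ estimate in the proof of uniqueness.

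Several of the underlying ideas are known. Removing Stratonovich noise by its flow goes back to Doss \cite{D} and Sussmann \cite{S}, and for gradient noise to \cite{BCF,BBHT}. It is familiar that constant fields merely translate the solution, see e.g.\ \cite{F}. The work closest to ours is \cite{MR}, which uses the same transformation, has rotations as its example, and contains the Dirichlet analogue of formula \eqref{eq:voc} below. There the transformed drift is kept as a random, time-dependent operator and is then regularized. Proving uniqueness by inserting approximate solutions into the inequality is the strategy of \cite{BR,GT,CT}, and Galerkin approximations adapted to a convex energy appear in \cite{G}. What we add is the use of the invariance of the energy, which gives \eqref{eq:formula-intro}, and the comparison with polynomial flows. Both depend on the noise being isometric, so we do not recover the general results of \cite{T}.

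\subsection*{Organization of the paper}

Section \ref{sec:hyp} lists the hypotheses and constructs the rigid motions. Section \ref{sec:svi} recalls SVI solutions and identifies the test processes. Existence and uniqueness are proved in Section \ref{sec:main}. The appendix shows that the hypotheses force the coefficient fields to be affine.

\subsection*{Notation}

We write $H:=L^2(\Ocal)$, with norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$, and $S:=H^1(\Ocal)$, so that $S\subset H\subset S^*$. The Euclidean inner product is $\langle\cdot,\cdot\rangle$. The filtered probability space $(\Omega,\Fcal,\{\Fcal_t\},\P)$ satisfies the usual conditions, $\beta$ is an $\{\Fcal_t\}$-Brownian motion, and $T>0$ is fixed.

Let $\Pcal_k\subset S$ be the space of polynomials of degree at most $k$, with the norm of $H$. Let $\pi_k:S^*\to\Pcal_k$ be defined by $(\pi_kf,q)=f(q)$ for $q\in\Pcal_k$. On $H$, this is the orthogonal projection.

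\section{Hypotheses and the group generated by the noise}\label{sec:hyp}

Throughout, $\Ocal$ is open, bounded and connected, with $C^2$ boundary. Convexity is not assumed. Restrictions of smooth functions on $\R^d$ are dense in $S$, so by the Weierstrass theorem in $C^1$ the polynomials are dense in $S$ and in $H$.

The conditions on the noise are those of \cite[Assumption 2.1]{CT}. We denote the Jacobian matrix of $b$ by $Db$.

\begin{assumption}\label{ass}
The fields $b_1,\dots,b_N$ belong to $C^2(\overline\Ocal;\R^d)$, and for all $i,l$:
\begin{enumerate}
\item[(i)] $\langle b_i,\nu\rangle=0$ on $\partial\Ocal$;
\item[(ii)] $(Db_l)b_i=(Db_i)b_l$ on $\overline\Ocal$;
\item[(iii)] $\div b_i=0$ and $\langle\Delta b_i,b_i\rangle=0$ on $\overline\Ocal$;
\item[(iv)] $\langle(Db_i+Db_i^*)b_i,\nu\rangle=0$ on $\partial\Ocal$.
\end{enumerate}
\end{assumption}

Condition (ii) follows from the componentwise condition in \cite{CT} by summation. By Lemma \ref{lem:killing}, conditions (iii) and (iv) give
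\begin{equation}\label{eq:affine}
b_i(\xi)=A_i\xi+c_i,\qquad A_i^*=-A_i,\quad c_i\in\R^d.
\end{equation}

Define $B_i:S\to H$ by $B_iu:=\langle b_i,\nabla u\rangle$, and $B_i^2:S\to S^*$ by $(B_i^2u)(v):=-(B_iu,B_iv)$. By (i), (iii) and Gauss's theorem,
\begin{equation}\label{eq:skew}
(B_iu,v)=-(u,B_iv),\qquad u,v\in S.
\end{equation}
In particular, $B_i^2q=B_i(B_iq)$ for polynomials $q$. By \eqref{eq:affine}, each $B_i$ maps $\Pcal_k$ into itself, and by (ii) these restrictions commute. Applying \eqref{eq:skew} with $v\in\Pcal_k$, we obtain
\begin{equation}\label{eq:proj}
\pi_kB_iu=B_i\pi_ku,\qquad\pi_kB_i^2u=B_i^2\pi_ku,\qquad u\in S.
\end{equation}

\begin{lem}\label{lem:group}
For each $z\in\R^N$ there is a rigid motion $R_z$ with $R_z\Ocal=\Ocal$ such that the unitary operator $U(z)u:=u\circ R_z$ on $H$ satisfies
\begin{equation}\label{eq:exp}
U(z)=\exp\Big(\sum_{i=1}^Nz_iB_i\Big)\quad\text{on every }\Pcal_k.
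\end{equation}
Moreover, $U(z)^{-1}=U(-z)$, and $(z,u)\mapsto U(z)u$ is continuous from $\R^N\times H$ to $H$.
\end{lem}

\begin{proof}
By \eqref{eq:affine}, the flow $(\theta_s)_{s\in\R}$ of $\sum_iz_ib_i$ on $\R^d$ consists of rigid motions. The field is tangent to $\partial\Ocal$, so the flow preserves $\partial\Ocal$. No trajectory can then enter or leave $\Ocal$. Put $R_z:=\theta_1$. The maps $q\mapsto q\circ\theta_s$ form a one-parameter group on $\Pcal_k$ with generator $\sum_iz_iB_i$, which proves \eqref{eq:exp}. The remaining claims hold on polynomials by \eqref{eq:exp}, and extend to $H$ by density because each $U(z)$ is an isometry.
\end{proof}

Set $U_t:=U(\beta_t)$. By the lemma, $U_t$ and $U_t^{-1}$ preserve progressive measurability and path continuity of $H$-valued processes. They map $\Pcal_k$ onto itself and hence commute with $\pi_k$. It\^o's formula for the matrix exponential \eqref{eq:exp} gives
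\begin{equation}\label{eq:dU}
dU_t=\frac12\sum_{i=1}^NB_i^2U_t\,dt+\sum_{i=1}^NB_iU_t\,d\beta_t^i,\qquad U_0=\operatorname{Id},\qquad\text{on }\Pcal_k.
\end{equation}

\begin{example}
Let $\Ocal\subset\R^2$ be a disc or an annulus centered at the origin, and let $N=1$ and $b_1(\xi)=(\xi_2,-\xi_1)$. Then $R_z$ is the clockwise rotation by the angle $z$.
\end{example}

\section{Stochastic variational inequalities (SVI)}\label{sec:svi}

Let $\tilde\Phi(u):=\frac1p\int_\Ocal|\nabla u|^p\,d\xi$ for $u\in S$, and $\tilde\Phi:=+\infty$ on $H\setminus S$. As in \cite{CT}, the energy is the lower semi-continuous (l.s.c.) envelope
\[
\Phi(u):=\inf\Big\{\liminf_{n\to\infty}\tilde\Phi(u_n)\;\Big|\;u_n\to u\text{ in }H\Big\}.
\]
For $p=1$ this is the total variation, but we only need the definition. The functional $\Phi$ is convex and l.s.c., $\Phi(0)=0$, and
\begin{equation}\label{eq:growth}
0\le\Phi(u)\le\tilde\Phi(u)\le C(1+\|u\|_S^2),\qquad u\in S.
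\end{equation}

\begin{lem}\label{lem:energy}
\begin{enumerate}
\item[(i)] $\Phi(U_tu)=\Phi(u)$ for all $u\in H$ and all $t$.
\item[(ii)] On $\{\Phi<\infty\}$, the functions
\[
\rho_k(u):=\inf_{q\in\Pcal_k}\big\{\|u-q\|+(\Phi(q)-\Phi(u))^+\big\}
\]
are Borel, and satisfy $\rho_k(u)\le\|u\|$ and $\rho_k(u)\to0$ as $k\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Composition with a rigid motion of $\Ocal$ is a homeomorphism of $H$ that preserves $\tilde\Phi$. It therefore preserves the envelope.

(ii) The infimum is a Lipschitz function of the pair $(u,\Phi(u))$, so $\rho_k$ is Borel. The choice $q=0$ gives $\rho_k(u)\le\|u\|$. Given $\varepsilon>0$, the definition of $\Phi$ provides $q\in S$ with $\|u-q\|<\varepsilon$ and $\tilde\Phi(q)<\Phi(u)+\varepsilon$. Since $\tilde\Phi$ is continuous on $S$, we may take $q$ to be a polynomial. Then $\rho_k(u)<2\varepsilon$ for $k\ge\deg q$.
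\end{proof}

The relaxed It\^o form of \eqref{eq:main} is
\begin{equation}\label{eq:relaxed}
dX_t\in-\partial\Phi(X_t)\,dt+\frac12\sum_{i=1}^NB_i^2X_t\,dt+\sum_{i=1}^NB_iX_t\,d\beta^i_t,\qquad X_0=x.
\end{equation}
We recall the notion of solution from \cite[Definition 3.1]{CT}.

\begin{defn}\label{def:svi}
Let $Z_0\in L^2(\Omega,\Fcal_0,\P;S)$, and let $G\in L^2([0,T]\times\Omega;H)$ be progressively measurable. A \emph{test process} with data $(Z_0,G)$ is a progressively measurable $Z\in L^2([0,T]\times\Omega;S)$ such that, $\P$-a.s.\ for all $t\in[0,T]$,
\begin{equation}\label{eq:test}
Z_t=Z_0+\int_0^tG_s\,ds+\frac12\sum_{i=1}^N\int_0^tB_i^2Z_s\,ds+\sum_{i=1}^N\int_0^tB_iZ_s\,d\beta_s^i.
\end{equation}

Let $x\in L^2(\Omega,\Fcal_0,\P;H)$. A progressively measurable $X\in L^2([0,T]\times\Omega;H)$ is an \emph{SVI solution} to \eqref{eq:relaxed} if $\Phi(X)\in L^1([0,T]\times\Omega)$ and if, for every test process and for a.e.\ $t\in[0,T]$,
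\begin{equation}\label{eq:svi}
\begin{split}
\frac12\E\|X_t-Z_t\|^2+\E\int_0^t\Phi(X_s)\,ds\le{}&\frac12\E\|x-Z_0\|^2+\E\int_0^t\Phi(Z_s)\,ds\\
&-\E\int_0^t(G_s,X_s-Z_s)\,ds.
\end{split}
\end{equation}
It is called \emph{continuous} if in addition $X\in L^2(\Omega;C([0,T];H))$.
\end{defn}

\begin{rem}
We read \eqref{eq:test} in $S^*$. One may instead require it to hold in $H$, or require $Z\in L^2([0,T]\times\Omega;H^2(\Ocal))$, as in \cite[Definition 3.1 and Remark 3.2]{CT}. Our proof covers all these readings: existence is shown for the largest class of test processes, and uniqueness uses only those with values in some $\Pcal_k$.
\end{rem}

\begin{lem}\label{lem:test}
For data $(Z_0,G)$ as in Definition \ref{def:svi}, put
\begin{equation}\label{eq:voc}
\hat Z_t:=U_t\Big(Z_0+\int_0^tU_s^{-1}G_s\,ds\Big).
\end{equation}
\begin{enumerate}
\item[(i)] If $Z_0$ and $G$ take values in $\Pcal_k$, then $\hat Z$ is a test process with these data.
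\item[(ii)] Every test process with data $(Z_0,G)$ is indistinguishable from $\hat Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The bracket in \eqref{eq:voc} is an absolutely continuous process in $\Pcal_k$. Thus \eqref{eq:dU} and the product rule give \eqref{eq:test}. The required integrability holds because all norms on $\Pcal_k$ are equivalent.

(ii) Apply $\pi_k$ to \eqref{eq:test}. By \eqref{eq:proj}, $\pi_kZ$ solves the same equation with data $(\pi_kZ_0,\pi_kG)$. So does $\pi_k\hat Z$, by (i) and $\pi_kU_t^{\pm1}=U_t^{\pm1}\pi_k$. This is a linear SDE in a finite-dimensional space, so its solution is unique. Hence, $\P$-a.s., $\pi_kZ_t=\pi_k\hat Z_t$ for all $t$ and $k$. The claim follows since polynomials are dense in $S$.
\end{proof}

\section{Existence and uniqueness}\label{sec:main}

We shall use the following textbook result, see \cite[Th\'eor\`emes 3.1, 3.2 and 3.6]{B}.

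\begin{thm}[K\=omura, Brezis]\label{thm:brezis}
Let $K$ be a real Hilbert space, and let $F:K\to[0,\infty]$ be convex and l.s.c., with dense domain and $F(0)=0$. For each $a\in K$ there is a unique $v\in C([0,T];K)$ with $v_0=a$ that is absolutely continuous on $[\delta,T]$ for every $\delta>0$ and satisfies, for a.e.\ $t$,
\begin{equation}\label{eq:evi}
F(v_t)+(\dot v_t,v_t-u)_K\le F(u)\qquad\text{for all }u\in K.
\end{equation}
The map $a\mapsto v$ is $1$-Lipschitz from $K$ to $C([0,T];K)$ and sends $0$ to $0$. If $F(a)<\infty$, then $v\in W^{1,2}(0,T;K)$ and $\int_0^T\|\dot v_t\|_K^2\,dt\le F(a)$.
\end{thm}

We call $v$ the \emph{gradient flow} of $F$ from $a$. Since $a\mapsto v$ is continuous, an $\Fcal_0$-measurable initial value gives an $\Fcal_0$-measurable path. Its derivative, a limit of difference quotients, then has a $\mathcal B([0,T])\otimes\Fcal_0$-measurable version.

\subsection{Existence}

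\begin{thm}\label{thm:main}
Let Assumption \ref{ass} hold, let $p\in[1,2)$, and let $x\in L^2(\Omega,\Fcal_0,\P;H)$. Then \eqref{eq:relaxed} has a unique continuous SVI solution, namely
\[
X_t=U_tv_t,
\]
where $v$ is the gradient flow of $\Phi$ in $H$ from $x$. Any two SVI solutions $X,Y$, continuous or not, with initial data $x,y\in L^2(\Omega,\Fcal_0,\P;H)$ satisfy
\begin{equation}\label{eq:contraction}
\esssup_{t\in[0,T]}\E\|X_t-Y_t\|^2\le\E\|x-y\|^2.
\end{equation}
\end{thm}

\begin{proof}
The process $X_t:=U_tv_t$ is adapted and continuous, and $\|X_t\|=\|v_t\|\le\|x\|$. Hence $X\in L^2(\Omega;C([0,T];H))$.

Let $Z$ be a test process with data $(Z_0,G)$, and put $w_t:=U_t^{-1}Z_t$. By Lemma \ref{lem:test} (ii), $\P$-a.s.\ the path $w$ is absolutely continuous, with $\dot w_s=U_s^{-1}G_s$. Taking $u=w_s$ in \eqref{eq:evi}, we find for a.e.\ $s$ that
\[
\frac12\frac d{ds}\|v_s-w_s\|^2+\Phi(v_s)\le\Phi(w_s)-(\dot w_s,v_s-w_s).
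\]
Integrate over $[\delta,t]$ and let $\delta\to0$. Since $U_s$ preserves the inner product and $\Phi$, the result reads
\begin{equation}\label{eq:pathwise}
\begin{split}
\frac12\|X_t-Z_t\|^2+\int_0^t\Phi(X_s)\,ds\le{}&\frac12\|x-Z_0\|^2+\int_0^t\Phi(Z_s)\,ds\\
&-\int_0^t(G_s,X_s-Z_s)\,ds,
\end{split}
\end{equation}
$\P$-a.s.\ for all $t$. The right-hand side is integrable by \eqref{eq:growth}. The choice $Z=0$ shows that $\Phi(X)\in L^1([0,T]\times\Omega)$, and taking expectations in \eqref{eq:pathwise} gives \eqref{eq:svi}.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:main} (continued)]
Let $X,Y$ be arbitrary SVI solutions with initial data $x,y$. Fix $m$ and put $\eta:=\pi_my$. By \eqref{eq:growth} and the equivalence of norms on $\Pcal_m$, we have $\E\Phi(\eta)<\infty$.

\emph{Step I (polynomial test processes).}
For $k\ge m$, let $w^k$ be the gradient flow of $\Phi|_{\Pcal_k}$ in $\Pcal_k$ from $\eta$, and put
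\[
Z^k_t:=U_tw^k_t,\qquad G^k_t:=U_t\dot w^k_t.
\]
Theorem \ref{thm:brezis} gives the bound
\begin{equation}\label{eq:G}
\E\int_0^T\|G^k_s\|^2\,ds\le\E\Phi(\eta),
\end{equation}
uniformly in $k$. By Lemma \ref{lem:test} (i), $Z^k$ is a test process with data $(\eta,G^k)$. Taking $u=U_s^{-1}q$ in \eqref{eq:evi} and using Lemma \ref{lem:energy} (i), we get, $ds\otimes\P$-a.e.,
\begin{equation}\label{eq:subgradient}
\Phi(Z^k_s)+(G^k_s,Z^k_s-q)\le\Phi(q)\qquad\text{for all }q\in\Pcal_k.
\end{equation}

\emph{Step II (comparison).}
By \eqref{eq:subgradient}, for all $q\in\Pcal_k$,
\[
\Phi(Z^k_s)-\Phi(X_s)-(G^k_s,X_s-Z^k_s)\le\Phi(q)-\Phi(X_s)+\|G^k_s\|\,\|X_s-q\|.
\]
The infimum of the right-hand side over $q$ is at most $(1+\|G^k_s\|)\rho_k(X_s)$. Therefore \eqref{eq:svi} yields
\[
\esssup_{t\in[0,T]}\E\|X_t-Z^k_t\|^2\le\E\|x-\eta\|^2+2\,\E\int_0^T(1+\|G^k_s\|)\rho_k(X_s)\,ds.
\]
By Lemma \ref{lem:energy} (ii) and dominated convergence, $\rho_k(X)\to0$ in $L^2([0,T]\times\Omega)$. In view of \eqref{eq:G}, the last term tends to zero as $k\to\infty$.

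The same estimate holds for $(Y,y)$, with the same processes $Z^k$. The triangle inequality and the limit $k\to\infty$ thus give
\[
\esssup_{t\in[0,T]}\big(\E\|X_t-Y_t\|^2\big)^{1/2}\le\big(\E\|x-\pi_my\|^2\big)^{1/2}+\big(\E\|y-\pi_my\|^2\big)^{1/2}.
\]
Letting $m\to\infty$ proves \eqref{eq:contraction}. If $x=y$, then $X=Y$ holds $dt\otimes\P$-a.e., so continuous solutions are indistinguishable.
\end{proof}

\begin{rem}
The formula $X_t=U_tv_t$ shows that continuous solutions even satisfy $\sup_{t\le T}\|X_t-Y_t\|\le\|x-y\|$ $\P$-a.s.
\end{rem}

\appendix

\section{Killing vector fields}

The first half of the next proof is the integral identity of Yano \cite{Y}, which is also used in \cite[Appendix A]{CT}. The second half is the classical description of Euclidean Killing fields.

\begin{lem}\label{lem:killing}
Let $b\in C^2(\overline\Ocal;\R^d)$ satisfy conditions \textup{(iii)} and \textup{(iv)} of Assumption \ref{ass}. Then $b(\xi)=A\xi+c$ with $A^*=-A$ and $c\in\R^d$.
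\end{lem}

\begin{proof}
Put $M:=Db+Db^*$. By (iii),
\[
\div(Mb)=\langle\Delta b+\nabla\div b,b\rangle+\sum_{j,l}M_{jl}\,\partial_jb^l=\frac12\sum_{j,l}M_{jl}^2.
\]
By (iv) and Gauss's theorem, the left-hand side has integral zero over $\Ocal$. Hence $M=0$, that is, $\partial_jb^l=-\partial_lb^j$. Using this three times,
\[
\partial_n\partial_jb^l=-\partial_l\partial_nb^j=\partial_j\partial_lb^n=-\partial_n\partial_jb^l.
\]
All second derivatives of $b$ therefore vanish. As $\Ocal$ is connected, $Db$ is a constant skew-symmetric matrix.
\end{proof}

\end{document}
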